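\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Sharp Eigenvalue Criterion for Weak Mixing of Rank-One Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Ziegler characterized topological weak mixing for rank-one subshifts with bounded spacer parameter. We extend the characterization to spacers of length up to $c|v_n|$, for any $c<1$, where $v_n$ is the $n$-th generating word. In this range weak mixing is equivalent to the absence of nontrivial eigenvalues, and to the divergence of explicit series in the parameters. No invariant measure of full support is needed. The range is optimal: the criterion fails if $c|v_n|$ is replaced by any bound of the form $|v_n|-o(|v_n|)$. We also determine which sets of spacer lengths force mixing and which allow it, answering two questions of Gao and Ziegler.
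\end{abstract}
\maketitle

\section{Introduction}

Rank-one subshifts are the symbolic form of the cutting-and-stacking constructions of ergodic theory. Gao and Hill \cite{GH} classified them up to topological isomorphism, and Gao and Ziegler \cite{GZ} studied their topological mixing properties. The main theorem of \cite{GZ} says that an infinite rank-one subshift with bounded spacer parameter $(a_{n,i})$ and generating sequence $(v_n)$ is weakly mixing iff
\begin{equation}\label{D}
\text{for all $p>1$ and $n$ there are $m\geq n$ and $i$ with } p\nmid |v_n|+a_{m,i}.
\end{equation}
Arbul\'u and Durand \cite{AD} revisited the bounded case by $S$-adic methods. For unbounded spacers, \cite{GZ} gives sufficient conditions and shows that \eqref{D} no longer suffices.

There is also a general theory. For transitive systems with an invariant probability measure of full support, weak mixing is equivalent to the absence of nonconstant generic eigenfunctions. See Keynes and Robertson \cite{KR}, Huang and Ye \cite{HY}, and Keller \cite{Ke}. This covers the rank-one subshifts in which $0$ has positive frequency. It says nothing about the others, whose only invariant probability measure sits on the fixed point $1^\Zz$.

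Call $\theta\in\Rr$ an \emph{eigenvalue} of a rank-one subshift $(X,T)$ if $f\circ T=e^{2\pi i\theta}f$ for some continuous function $f\not\equiv0$ on $X\setminus\{1^\Zz\}$. It is \emph{trivial} if $\theta\in\Zz$. Write $\|\cdot\|$ for the distance to the nearest integer. Our main result is the following.

\begin{theorem}\label{main}
Let $(X,T)$ be an infinite rank-one subshift with cutting parameter $(q_n)$, spacer parameter $(a_{n,i})$ and generating sequence $(v_n)$. Suppose that
\[ \limsup_{n\to\infty}\ \max_{1\leq i<q_n}\frac{a_{n,i}}{|v_n|}<1. \]
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $(X,T)$ is topologically weakly mixing;
\item[(ii)] $(X,T)$ has no nontrivial eigenvalue;
\item[(iii)] for every $\theta\in\Rr\setminus\Zz$,
\[ \sum_{n}\ \max_{1\leq j<q_n}\bigl\|\theta\,(j|v_n|+a_{n,1}+\dots+a_{n,j})\bigr\|=\infty. \]
\end{enumerate}
\end{theorem}

For bounded spacers the hypothesis is automatic and (iii) reduces to \eqref{D}. One would like to drop the hypothesis altogether. That is impossible, and in fact the bound cannot be relaxed at all.

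\begin{theorem}\label{sharp}
Let $\varphi:\Nn\to\Nn$ satisfy $\varphi(h)/h\to0$. There is an infinite rank-one subshift with $a_{n,i}\leq|v_n|-\varphi(|v_n|)$ for all $n\geq2$ and all $i$, which has no nontrivial eigenvalue and is not topologically weakly mixing.
\end{theorem}

Without any bound on the spacers there remains a combinatorial criterion, Lemma~\ref{group}, but by Theorem~\ref{sharp} it cannot be expressed through eigenvalues.

For $q_n=2$, Theorem~\ref{main} concerns sums with coefficients $0,\pm1,\pm2$ from a sequence growing at a rate less than $3$. It can thus be seen as a nonstationary, integer relative of a theorem of Feng \cite{Fe}, which builds on Akiyama and Komornik \cite{AK}: the values at $\beta>1$ of the polynomials with these coefficients are dense in $\Rr$ iff $\beta<3$ and $\beta$ is not a Pisot number. A divergence condition like (iii) also appears in the work of Bergelson and Simmons \cite{BS} on complete sequences. Our proof does not use these results.

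We next consider the \emph{spacer set} $A=\{a_{n,i}:n\in\Nn,\ 1\leq i<q_n\}$. It is shown in \cite{GZ} that a cofinite spacer set forces mixing. Two questions are left open there: whether density $1$ is enough, and whether a mixing subshift can have a spacer set of density $0$. The next two theorems answer no and yes, respectively.

\begin{theorem}\label{force}
Let $A\subseteq\Nn$ be infinite. Every rank-one subshift with spacer set $A$ is topologically mixing iff $A$ has bounded gaps and there is no prime modulo which all but finitely many elements of $A$ are congruent.
\end{theorem}

\begin{theorem}\label{allow}
A set $A\subseteq\Nn$ is the spacer set of some infinite, topologically mixing rank-one subshift iff $A$ is infinite and $\gcd\{a+1:a\in A\}=1$.
\end{theorem}

In \S\ref{prelim} we translate the dynamical notions into statements about sets of integers. The combinatorial core of the paper is \S\ref{overlaps}, and \S\ref{construct} uses it to construct eigenvalues. Theorems~\ref{main} and \ref{sharp} are proved in \S\ref{weak}, and Theorems~\ref{force} and \ref{allow} in \S\ref{mix}.

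\section{Definitions and Preliminaries}\label{prelim}

\subsection{Rank-one subshifts}
We take $0\in\Nn$. Given integers $q_n\geq2$ and $a_{n,i}\in\Nn$ for $1\leq i<q_n$, put
\[ v_0=0,\qquad v_{n+1}=v_n1^{a_{n,1}}v_n\cdots v_n1^{a_{n,q_n-1}}v_n, \]
and let $V=\lim v_n$. The subshift $X\subseteq\{0,1\}^\Zz$ consists of the sequences all of whose finite subwords occur in $V$, and $T$ is the left shift. We always assume that $X$ is infinite.

The system is \emph{weakly mixing} if $T\times T$ is topologically transitive. It is \emph{mixing} if for all nonempty open $U,U'$ we have $T^l(U)\cap U'\neq\emptyset$ for all large $l$.

\subsection{Lengths of blocks}
Put $h_n=|v_n|$ and
\[ c_{n,j}=jh_n+a_{n,1}+\dots+a_{n,j},\qquad C_n=\{c_{n,j}:0\leq j<q_n\}. \]
Let $p_n=c_{n,1}$ and $g_n=\max C_n=h_{n+1}-h_n$. Then $h_n\leq p_n\leq g_n$ and $2h_n\leq h_{n+1}\leq2g_n$. For $m\geq n$ define
\[ R_{n,m}=\sum_{k=n}^{m-1}(C_k-C_k),\qquad R_n=\bigcup_{m\geq n}R_{n,m},\qquad S_n=R_n-R_n, \]
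where $R_{n,n}=\{0\}$. The set $R_{n,m}$ is symmetric, its largest element is $h_m-h_n$, and $R_n=R_{n,m}+R_m$.

The copies of $v_n$ that the recursion places in $V$ are called \emph{expected}, and $R_n$ is the set of differences of their starting positions. So the positive elements of $R_n$ are the lengths of the $n$-blocks of \cite{GZ}. Consecutive expected copies start at the distances $h_n+a_{m,i}$, $m\geq n$. These numbers therefore lie in $R_n$ and generate the same group as $R_n$.

By \cite{GH}, each $x\in X\setminus\{1^\Zz\}$ also decomposes uniquely into expected copies of $v_n$ and spacers. Let $E_{n,k}$ be the set of points with an expected copy of $v_n$ starting at $k$. We use the following results from \cite[Propositions 3.1, 5.1, 6.1 and Lemma 3.4]{GZ}, restated in our notation.

\begin{proposition}\label{facts}
\begin{enumerate}
\item The sets $E_{n,k}$ are clopen, $T(E_{n,k})=E_{n,k-1}$, and every nonempty open set contains some $E_{n,k}$.
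\item $E_{n,k}\cap E_{n,l}\neq\emptyset$ iff $l-k\in R_n$.
\item $(X,T)$ is weakly mixing iff $S_n=\Zz$ for all $n$.
\item $(X,T)$ is mixing iff every $R_n$ contains all large integers.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{group}
The set $\bigcap_nS_n$ is a subgroup of $\Zz$. Hence $(X,T)$ is weakly mixing iff $1\in S_n$ for all $n$.
\end{lemma}
\begin{proof}
The intersection is symmetric and contains $0$. Let $s,s'$ belong to it and fix $n$. Then $s\in R_{n,m}-R_{n,m}$ for some $m$, and $s'\in S_m$. So $s+s'\in S_n$.
\end{proof}

\subsection{Eigenvalues}
The next lemma is the analogue of a known criterion for minimal Cantor systems; compare \cite{DFM}.

\begin{lemma}\label{eigen}
For $\theta\in\Rr$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\theta$ is an eigenvalue;
\item[(b)] $\sup_{r\in R_n}\|r\theta\|\to0$ as $n\to\infty$;
\item[(c)] $\sum_n\max_{c\in C_n}\|c\theta\|<\infty$.
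\end{enumerate}
If they hold for some $\theta\notin\Zz$, then $(X,T)$ is not weakly mixing.
\end{lemma}
\begin{proof}
(a)$\Rightarrow$(b). Normalize the eigenfunction $f$ to take the value $1$, and let $0<\eps<1$. We have $|f-1|<\eps$ on some $E_{n,k}$. For $r\in R_n$ there is $x$ with $x,T^rx\in E_{n,k}$, so $|e^{2\pi ir\theta}-1|\leq2\eps/(1-\eps)$. Since the sets $R_n$ decrease, (b) follows.

(b)$\Rightarrow$(a). For $x\neq1^\Zz$ choose $k_n$ with $x\in E_{n,k_n}$. Any two such choices at levels $\geq n$ differ by an element of $R_n$. So $f(x)=\lim_ne^{-2\pi ik_n\theta}$ exists and does not depend on the choices. The oscillation of $f$ on the open sets $E_{n,k}$ tends to $0$ as $n\to\infty$, so $f$ is continuous. Clearly $f\circ T=e^{2\pi i\theta}f$.

(b)$\Leftrightarrow$(c). The triangle inequality gives (c)$\Rightarrow$(b). Conversely, let the supremum in (b) be less than $1/4$ for some $n$. For $m\geq n$ choose $r_m\in C_m\cup-C_m$ with $r_m\theta\equiv\max_{c\in C_m}\|c\theta\|\pmod1$. The partial sums of these maxima increase in steps less than $1/4$, and each is less than $1/4$ away from an integer. Hence they stay below $1/4$.

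Finally, if $\theta\notin\Zz$ satisfies (b), then for large $n$ all $s\in S_n$ have $\|s\theta\|<\|\theta\|$. Thus $1\notin S_n$.
\end{proof}

\section{The Combinatorics of Overlaps}\label{overlaps}

In this section and the next we fix $0<\delta<1/2$ and $n$ such that
\[ a_{k,i}\leq(1-2\delta)h_k\quad\text{for all $k\geq n$ and all $i$}. \]
Constants in $O(\cdot)$ depend only on $\delta$.

Under this assumption $R_n$ is a union of overlapping translates of $R_{n,k}$. If such a union cannot be thinned out much, then overlapping translates must nearly agree. This gives $R_{n,k}$ approximate periods and approximately palindromic prefixes (words with many exact palindromic prefixes are studied in \cite{Fi}). From these we derive a convexity inequality, and then a contraction estimate by a maximum principle.

\subsection{Tiles and rich sets}
Call a set of integers \emph{$k$-dense} if consecutive elements differ by at most $2(1-\delta)h_k$. For $k\geq n$, the set $C_k$ is $k$-dense.

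\begin{lemma}\label{dense}
If $n\leq j\leq k$ and $Z$ is $k$-dense, then $R_{j,k}+Z$ is $j$-dense.
\end{lemma}
\begin{proof}
By induction we may take $k=j+1$. The set $R_{j,j+1}\supseteq C_j\cup-C_j$ is $j$-dense, with extreme points $\pm g_j$. The space between the convex hulls of two consecutive translates is at most $2(1-\delta)h_{j+1}-2g_j\leq2(1-\delta)h_j$.
\end{proof}

In particular, $R_k$ is $k$-dense for all $k\geq n$.

\begin{definition}
For $k\geq n$ put $P_k=R_{n,k}$. The set $z+P_k$ is the \emph{$k$-tile} with \emph{center} $z$. A set $B\subseteq\Zz$ is \emph{$k$-rich} if every real number is within $(1-\delta)h_k$ of the center of a $k$-tile contained in $B$.
\end{definition}

By Lemma~\ref{dense}, a $k$-rich set is $j$-rich for $n\leq j\leq k$. The set $R_n=P_k+R_k$ is $k$-rich for every $k\geq n$.

Fix a free ultrafilter on $\Nn$. The \emph{mean} of a bounded function on $\Zz$ is the limit along this ultrafilter of its averages over $[-N,N]$. The \emph{density} $\mu(B)$ is the mean of $1_B$. Put
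\[ \eta_B(t)=\mu\bigl(B\triangle(B+t)\bigr). \]
This is a \emph{seminorm} on $\Zz$: it is nonnegative, even, subadditive, and zero at $0$.

Choose integers $K\geq1$ and $J\geq2K$ such that, with $\gamma=\frac23(\delta/2)^K$,
\[ 2^{-K}\leq\delta,\qquad J2^{1-J}\leq\gamma/2, \]
and put $H=J+4K+4$. The numbers
\[ \ell_k=2h_k,\qquad b_k=\ell_k-p_k\qquad(k\geq n) \]
are called \emph{marks}. They satisfy $\delta\ell_k\leq b_k\leq\ell_k/2$, and so $b_k\geq\ell_{k-K}$ for $k\geq n+K$. For a seminorm $\eta$ let
\[ \Delta_k(\eta)=\max\{\eta(x-y):x,y\text{ are marks in }[\ell_{k-K},\ell_{k+1}]\}. \]

\begin{proposition}\label{local}
Let $m\geq n+H$ and let $B$ be $(m+H)$-rich. Suppose that $\mu(B\setminus B')\leq\eps$ for every $(m-H)$-rich set $B'\subseteq B$. Then $\eta=\eta_B$ satisfies
\begin{enumerate}
\item $\Delta_m(\eta)\leq(1-\gamma/2)\max_{|k-m|\leq J}\Delta_k(\eta)+O(\eps)$;
\item $\eta(c)\leq\Delta_m(\eta)+O(\eps)$ for all $c\in C_m$.
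\end{enumerate}
\end{proposition}

The rest of the section proves this proposition, and $m,B,\eps,\eta$ are fixed as in its statement. Put $m_0=m-H$ and $\tau=3h_{m_0}$. The choice of $H$ gives
\[ \tau\leq\delta h_{m-3K}. \]

\subsection{Approximate periods}
A \emph{patch} is a set $Q=P_{m_0}+Z$ with $Z$ finite, nonempty and $m_0$-dense. Its \emph{span} is $[\min Z-h_{m_0},\max Z+h_{m_0}]$. Its \emph{core} $Q^\circ$ is the span shortened by $\tau$ at each end. By Lemma~\ref{dense}, for $k\geq m_0$ the sets $P_k$ and $P_k+C_k$ are patches, with spans $[-h_k,h_k]$ and $[-h_k,h_{k+1}]$.

\begin{lemma}\label{patch}
Let $Q_\nu$ be patches with pairwise disjoint spans.
\begin{enumerate}
\item[(a)] If all $Q_\nu\subseteq B$, then $\bigcup_\nu(B\cap Q_\nu^\circ)\setminus Q_\nu$ has density at most $\eps$.
\item[(b)] If $m_0\leq k\leq m+H$, all $Q_\nu\subseteq P_k$, and the spans lie in $[-h_k,h_k]$, then $\bigcup_\nu(P_k\cap Q_\nu^\circ)\setminus Q_\nu$ has at most $4\eps h_k$ elements.
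\end{enumerate}
\end{lemma}
\begin{proof}
(a) Remove this union from $B$ to get $B'$. We show that $B'$ is $m_0$-rich. It contains every $Q_\nu=P_{m_0}+Z_\nu$, which takes care of the real numbers in the convex hulls of the $Z_\nu$. For any other real $x$, take an $m_0$-tile in $B$ with center within $(1-\delta)h_{m_0}$ of $x$. All its points are less than $2h_{m_0}$ away from $x$. So it meets no core and lies in $B'$.

(b) Choose centers $z$ of $k$-tiles in $B$ with consecutive differences in $(2h_k,4h_k]$. They have density at least $1/(4h_k)$. Apply (a) to the patches $z+Q_\nu$.
\end{proof}

We say that $f(z)\approx f'(z)$ \emph{on $U$ at scale $h$} if the two sides differ for $O(\eps h)$ integers $z\in U$. Put $w_k(z)=1_{P_k}(z-h_k)$, so that $w_k(z)=w_k(\ell_k-z)$. Let $W_k$ be the $g_k$-periodic function that agrees with $w_{k+1}$ on $[h_{k+1},h_{k+1}+g_k)$. Let $\rho_k(t)$ be the density of $\{z:W_k(z)\neq W_k(z+t)\}$. Then $\rho_k$ is a seminorm.

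\begin{lemma}\label{periods}
Let $m-3K\leq k<m+H$. Then:
\begin{enumerate}
\item[(a)] $W_k\approx w_{k+1}$ on $[\tau,\ell_{k+1}-\tau]$ at scale $h_{k+1}$;
\item[(b)] $\rho_k(c)=O(\eps)$ for all $c\in C_k$;
\item[(c)] $w_k(z)\approx w_k(z+p_k)$ on $[\tau,b_k-\tau]$ at scale $h_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in C_k$, the patches $P_k+C_k$ and $P_k+C_k-c$ both lie in $P_{k+1}$. Applying Lemma~\ref{patch}(b) to each of them separately gives
\begin{equation}\label{shift}
w_{k+1}(z-c)\approx w_{k+1}(z)\quad\text{on $[g_k+\tau,\ell_{k+1}-\tau]$ at scale $h_{k+1}$}.
\end{equation}
The case $c=g_k$ gives (a), because $\ell_{k+1}\leq4g_k$. By (a) and \eqref{shift}, $W_k(z-c)\approx W_k(z)$ on the full period $[h_{k+1},h_{k+1}+g_k)$ at scale $h_{k+1}\leq2g_k$. This gives (b).

For (c), take every third element $c$ of $C_k$. The tiles $c+P_k\subseteq P_{k+1}$ then have disjoint spans, and there are at least $q_k/3$ of them. On their cores, $w_{k+1}$ agrees with the corresponding copies of $w_k$ up to $O(\eps h_{k+1})$ exceptions in total. Each failure of (c) produces, in every copy, either such an exception or an exception to \eqref{shift} for the shift $p_k$. So the number of failures is $O(\eps h_{k+1}/q_k)=O(\eps h_k)$.
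\end{proof}

\begin{lemma}\label{marks}
Let $m-2K\leq j\leq m+J$, and let $y<x$ be marks in $[\ell_{m-3K},\ell_{j+1}]$. Then:
\begin{enumerate}
\item[(a)] $W_j(z)\approx W_j(z+x-y)$ on $[\tau,y-\tau]$ at scale $h_{j+1}$;
\item[(b)] if $y\geq\ell_j$ or $y=b_j$, then $\rho_j(\ell_{j+1}-y)=O(\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $x=\ell_k$ or $x=b_k$. Then $m-3K\leq k\leq j+K+1$ and $h_k\leq h_{j+1}/\delta$. By the symmetry of $w_k$ and Lemma~\ref{periods}(c), $w_k(z)\approx w_k(x-z)$ on $[\tau,x-\tau]$ at scale $h_{j+1}$.

For $m_0\leq k'\leq k''\leq m+H$ we have $P_{k'}+h_{k'}-h_{k''}\subseteq P_{k''}$. So Lemma~\ref{patch}(b) gives $w_{k'}\approx w_{k''}$ on $[\tau,\ell_{k'}-\tau]$ at scale $h_{k''}$. Hence $w_k\approx w_{j+1}\approx W_j$ on $[\tau,x-\tau]$ at scale $h_{j+1}$, and so $W_j(z)\approx W_j(x-z)$ there. The same holds with $y$ in place of $x$. Therefore
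\[ W_j(z)\approx W_j(y-z)\approx W_j(x-y+z)\quad\text{on }[\tau,y-\tau]. \]

(b) We have $\ell_{j+1}-\ell_j=2g_j$ and $\ell_{j+1}-b_j=2g_j+p_j$, so these two cases follow from Lemma~\ref{periods}(b). Otherwise $y=b_k\geq\ell_j$ with $k>j$, and so $y\geq\delta\ell_{j+1}$.

The interval $U=[\tau,y-\tau]$ has length at least $(1-\delta)y\geq2(1-\delta)h_j$. So its translates by $C_j$ cover a full period of $W_j$. A minimal subcover has multiplicity at most $2$, and hence has $O(1)$ members. By (a), $W_j(z)\approx W_j(z+\ell_{j+1}-y)$ on $U$ at scale $h_{j+1}$. By Lemma~\ref{periods}(b), this carries over to each member of the subcover.
\end{proof}

\subsection{A convexity inequality}

\begin{lemma}\label{convex}
Let $m-2K\leq j\leq m+J$ and $L=\ell_{j+1}-2\tau+1$. Let $s,s'\geq1$ and $u\geq0$ be integers with $u+s\leq L$ and $s'\leq L$. Suppose that $\rho_j(s)=O(\eps)$, $\rho_j(s')=O(\eps)$, and
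\begin{equation}\label{uper}
W_j(z)\approx W_j(z+u)\quad\text{on $[\tau,\tau+s'-u)$ at scale $L$}.
\end{equation}
Then
\[ \eta(u)\leq\frac{s'}{s+s'}\,\eta(u+s)+\frac{s}{s+s'}\,\eta(u-s')+O(\eps). \]
\end{lemma}
\begin{proof}
Since $\tau\leq\delta h_{j+1}$, the cores of the $(j+1)$-tiles in $B$ cover $\Zz$. Each contains $L>h_{j+1}$ integers. Take a minimal subcover $I_\nu=(t_\nu-L,t_\nu]$, $\nu\in\Zz$, so that
\[ t_\nu<t_{\nu+1}\leq t_\nu+L<t_{\nu+2}. \]
Let $F=1_B$. Let $F_\nu$ be the translate of $W_j$ under which $[\tau,\ell_{j+1}-\tau]$ corresponds to $I_\nu$.

Call a family of pairs $(\nu,z)$ \emph{negligible} if the number of its pairs with second entry $z$ has mean $O(\eps)$. In this proof, $\approx$ denotes equality outside a negligible family. The points $t_\nu$ have density at most $2/L$. So a family is negligible if for each $\nu$ it contains $O(\eps L)$ points $z$, all within $O(L)$ of $t_\nu$. Tiles whose indices are congruent modulo $4$ have disjoint spans. Hence Lemmas~\ref{patch}(a) and \ref{periods}(a) give
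\[ F(z)\approx F_\nu(z)\quad\text{for }z\in I_\nu. \]

Define $\nu(z)$ by $t_{\nu(z)-1}<z\leq t_{\nu(z)}$, and let $r\in\{s,s'\}$. Outside a set of density $O(\eps)$ we have $F(z)=F_{\nu(z)}(z)$ and $F(z+r)=F_{\nu(z+r)}(z)$. Let $G:\Zz\to\{0,1\}$ be arbitrary. By telescoping, the mean of $|F(z+r)-G(z)|-|F(z)-G(z)|$ differs by $O(\eps)$ from the mean of
\begin{equation}\label{tele}
\sum_{\nu:\ t_\nu-r<z\leq t_\nu}\bigl(|F_{\nu+1}(z)-G(z)|-|F_\nu(z)-G(z)|\bigr).
\end{equation}
Put
\[ \phi_\nu(z)=|F_{\nu+1}(z)-F_\nu(z-u)|-|F_\nu(z)-F_\nu(z-u)|, \]
and let $\Sigma_r$ be the mean of $\sum_{\nu:\,t_\nu-r<z\leq t_\nu}\phi_\nu(z)$.

First take $r=s$ and $G(z)=F(z-u)$. If $t_\nu-s<z\leq t_\nu$, then $z-u\in I_\nu$, so $G(z)\approx F_\nu(z-u)$. Thus
\begin{equation}\label{up}
\eta(u+s)-\eta(u)=\Sigma_s+O(\eps).
\end{equation}

Next take $r=s'$ and $G(z)=F(z+s'-u)$. Let $t_\nu-s'<z\leq t_\nu$, so that $z\in I_\nu$. There are three cases.
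\begin{itemize}
\item Suppose $z+s'-u\leq t_\nu$. Then this point lies in $I_\nu$, and $G(z)\approx F_\nu(z+s'-u)\approx F_\nu(z-u)$. The summand in \eqref{tele} is $\approx\phi_\nu(z)$.
\item Suppose $z\in I_{\nu+1}$. Then $F_\nu(z)\approx F(z)\approx F_{\nu+1}(z)$. The summand and $\phi_\nu(z)$ are both $\approx0$.
\item Otherwise $z\leq t_{\nu+1}-L\leq t_\nu<z+s'-u$. Then $z+s'-u$ and $z+s'$ are among the first $s'$ points of $I_{\nu+1}$. By \eqref{uper},
\[ G(z)\approx F_{\nu+1}(z+s'-u)\approx F_{\nu+1}(z+s')\approx F_{\nu+1}(z). \]
The summand is $\approx-|F_\nu(z)-F_{\nu+1}(z)|$, which is at most $\phi_\nu(z)$.
\end{itemize}
Therefore
\begin{equation}\label{down}
\eta(u)-\eta(u-s')\leq\Sigma_{s'}+O(\eps).
\end{equation}

It remains to compare $\Sigma_s$ with $\Sigma_{s'}$. On an interval of length $O(L)$, the function $\phi_\nu$ is invariant under the shifts by $s$ and by $s'$, up to $O(\eps L)$ exceptions. So the sum of $\phi_\nu$ over a window of length $s$ or $s'$ changes by $O(\eps L)$ when the window moves by at most $L$. Summing in the two possible orders, we get
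\begin{align*}
\sum_{0\leq\alpha<s'}\ \sum_{0\leq\beta<s}\phi_\nu(t_\nu-\alpha-\beta)
&=s'\sum_{t_\nu-s<z\leq t_\nu}\phi_\nu(z)+O(s'\eps L)\\
&=s\sum_{t_\nu-s'<z\leq t_\nu}\phi_\nu(z)+O(s\eps L).
\end{align*}
Hence $s'\Sigma_s=s\Sigma_{s'}+O(\eps(s+s'))$. Together with \eqref{up} and \eqref{down}, this proves the lemma.
\end{proof}

\begin{lemma}\label{step}
Let $m-2K\leq j\leq m+J$, and let $x,y$ be marks with $\ell_{m-3K}\leq y<x$ and $\ell_j\leq x<\ell_{j+1}$. Let $x^-=b_j$; if $y\geq\ell_j$, we also allow $x^-=y$. Write $x=\lambda\ell_{j+1}+(1-\lambda)x^-$. Then
\[ \eta(x-y)\leq\lambda\,\eta(\ell_{j+1}-y)+(1-\lambda)\,\eta(x^--y)+O(\eps). \]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{convex} with $u=x-y$, $s=\ell_{j+1}-x$ and $s'=x-x^-$. The size conditions hold because $y,x^-\geq\ell_{m-3K}\geq2\tau$. Lemma~\ref{marks}(b) bounds $\rho_j(s)$ and $\rho_j(s+s')$, and hence $\rho_j(s')$. Lemma~\ref{marks}(a) gives \eqref{uper}, because $s'-u=y-x^-\leq y-2\tau$.
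\end{proof}

Note that for $x=\ell_j$ and $x^-=b_j$ we have $\lambda=p_j/(p_j+2g_j)\leq1/3$.

\subsection{Contraction}

\begin{proof}[Proof of Proposition~\ref{local}]
For (2), let $0\neq c\in C_m$. Apply Lemma~\ref{convex} with $j=m$, $u=s'=c$ and $s=2g_m-c$. Condition \eqref{uper} is vacuous, and we get
\[ \eta(c)\leq\eta(\ell_{m+1}-\ell_m)+O(\eps)\leq\Delta_m(\eta)+O(\eps). \]

For (1), put $\Gamma=\max_{|k-m|\leq J}\Delta_k(\eta)$. We first claim that if $m-K<k\leq m+K$ and $x\in[b_k,\ell_k]$ is a mark, then
\begin{equation}\label{gain}
\eta(x-b_k)\leq(1-\gamma)\Gamma+O(\eps).
\end{equation}
We use Lemma~\ref{step} with $y=b_k$ and $x^-=b_j$. For $x=\ell_k$ it gives $\eta(\ell_k-b_k)\leq\Gamma/3+O(\eps)$. Now let $b_k<x<\ell_k$, with $\ell_j\leq x<\ell_{j+1}$. Then $k-K\leq j<k$ and $\lambda\geq x/(2\ell_k)\geq\delta/2$. Both $\eta(\ell_{j+1}-b_k)$ and $\eta(b_j-b_k)$ are at most $\Delta_j(\eta)\leq\Gamma$. Hence
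\[ \Gamma-\eta(x-b_k)\geq\tfrac\delta2\bigl(\Gamma-\eta(\ell_{j+1}-b_k)\bigr)-O(\eps). \]
At most $K$ such steps lead from $x$ to $\ell_k$, which proves \eqref{gain}.

Now fix a mark $y\in[\ell_{m-K},\ell_{m+1})$ and put
\[ \psi(x)=\eta(x-y)-(1-\gamma)\Gamma-J\Gamma x/\ell_{m+J}. \]
Call the marks in $(y,\ell_{m+J})$ \emph{inner}; there are $O(1)$ of them. Call \emph{terminal} the marks $y$, $\ell_{m+J}$, and those $b_k$ with $b_k\leq y<\ell_k$. We have $\psi\leq O(\eps)$ at every terminal mark. For $y$ this is clear. For $\ell_{m+J}$, the triangle inequality gives $\eta(\ell_{m+J}-y)\leq J\Gamma$. For $b_k$, we have $m-K<k\leq m+K$ and \eqref{gain} applies.

Let $\Psi$ be the maximum of $\psi$ over the inner and terminal marks, and put $d=\Psi-\psi\geq0$ on these marks. For an inner mark $x\in[\ell_j,\ell_{j+1})$, take $x^-=y$ if $y\geq\ell_j$, and $x^-=b_j$ otherwise. Each of $x^-$ and $\ell_{j+1}$ is inner or terminal, and Lemma~\ref{step} gives
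\begin{equation}\label{def}
\lambda\,d(\ell_{j+1})+(1-\lambda)\,d(x^-)\leq d(x)+O(\eps).
\end{equation}

It follows that there is a mark $x'$, either terminal or inner and smaller than $x$, with $d(x')\leq4d(x)+O(\eps)$. Indeed, if $\lambda\leq1/2$, take $x'=x^-$. If $\lambda>1/2$, then $d(\ell_{j+1})\leq2d(x)+O(\eps)$ and $x>\ell_{j+1}/2\geq b_{j+1}$. In that case take $x'=\ell_{j+1}$ if this mark is terminal. If it is not, apply \eqref{def} at $\ell_{j+1}$, where $\lambda\leq1/3$, and take $x'=b_{j+1}$.

Starting from a mark where $d=0$, we thus reach in $O(1)$ steps a terminal mark where $d=O(\eps)$. Hence $\Psi\leq O(\eps)$. So every mark $x\in(y,\ell_{m+1}]$ satisfies
\[ \eta(x-y)\leq(1-\gamma)\Gamma+J2^{1-J}\Gamma+O(\eps)\leq(1-\gamma/2)\Gamma+O(\eps). \qedhere \]
\end{proof}

\section{The Construction of Eigenvalues}\label{construct}

We keep the assumptions of \S\ref{overlaps}. The first task is to find sets to which Proposition~\ref{local} applies with summable errors.

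\begin{lemma}\label{chain}
For each $M>n+2H$ there are sets $B_n\subseteq\dots\subseteq B_M\subseteq R_n$, with $B_k$ being $k$-rich, and numbers $\eps_m$ for $n+H\leq m\leq M-H$, such that $\sum_m\eps_m=O(1)$ and every $(m-H)$-rich set $B'\subseteq B_{m+H}$ satisfies $\mu(B_{m+H}\setminus B')\leq\eps_m$.
\end{lemma}
\begin{proof}
Chains of rich sets as in the statement exist, since we may take all $B_k=R_n$. Choose one for which $\sum_k2^k\mu(B_k)$ is within $1$ of its infimum. Given $m$ and $B'$, form another chain by replacing $B_k$ with $B'$ for $k\leq m-H$, and with $B_{m+H}$ for $m-H<k\leq m+H$. Comparing the two sums gives
\[ \mu(B_{m+H}\setminus B')\leq2^{H-m}\Bigl(1+\sum_{k=n}^{m+H}2^k\mu(B_{m+H}\setminus B_k)\Bigr)=:\eps_m. \]
The numbers $d_l=\mu(B_{l+1}\setminus B_l)$ have sum at most $1$, and
\[ \eps_m\leq2^{H-m}\Bigl(1+\sum_{l<m+H}2^{l+1}d_l\Bigr). \]
Summing over $m$ gives $\sum_m\eps_m\leq2^{H+1}+2^{2H+1}$.
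\end{proof}

\begin{proposition}\label{seminorm}
If $1\notin S_n$, then there is a seminorm $\eta$ on $\Zz$ such that $\eta(1)>0$ and $\sup_{r\in R_N}\eta(r)\to0$ as $N\to\infty$.
\end{proposition}
\begin{proof}
Fix a large $M$ and a chain as in Lemma~\ref{chain}. The indices $m,k$ below range over $[n+H,M-H]$. Put $\eta_m=\eta_{B_{m+H}}$ and $\Delta_m=\Delta_m(\eta_m)\leq1$. If $|k-m|\leq J$, then Lemma~\ref{chain}, applied to the larger of the two indices, gives
\begin{equation}\label{close}
\sup_t|\eta_k(t)-\eta_m(t)|\leq2\max(\eps_k,\eps_m).
\end{equation}
So Proposition~\ref{local}(1) gives
\[ \Delta_m\leq(1-\gamma/2)\max_{|k-m|\leq J}\Delta_k+\eps'_m. \]
Here $\eps'_m=1$ for the $2J$ indices nearest the ends of the range, and $\eps'_m=O(\sum_{|k-m|\leq J}\eps_k)$ for the others. Thus $\sum_m\eps'_m=O(1)$. Iterating the inequality yields
\[ \Delta_m\leq\sum_{t\geq0}(1-\gamma/2)^t\max_{|k-m|\leq tJ}\eps'_k, \]
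and therefore
\[ \sum_m\Delta_m\leq\sum_{t\geq0}(1-\gamma/2)^t(2tJ+1)\sum_k\eps'_k=O(1). \]
By Proposition~\ref{local}(2) and \eqref{close},
\begin{equation}\label{sum}
\sum_m\max_{c\in C_m}\eta_m(c)=O(1),\qquad\sum_m\sup_t|\eta_{m+1}(t)-\eta_m(t)|=O(1).
\end{equation}
Since $1\notin S_n$, the set $B_{m+H}\subseteq R_n$ contains no two consecutive integers. It is $n$-rich, so its gaps are at most $2h_n$. Hence $\eta_m(1)=2\mu(B_{m+H})\geq1/h_n$.

These bounds do not depend on $M$. Let $M\to\infty$ along a subsequence on which every $\eta_m(t)$ converges. We obtain seminorms $\eta_m$, $m\geq n+H$, that satisfy \eqref{sum} and $\eta_m(1)\geq1/h_n$. They converge uniformly to a seminorm $\eta$ with $\eta(1)>0$.

Let $N\geq n+H$ and $r\in R_N$. Write $r=\sum_{k\geq N}r_k$, where $r_k\in C_k-C_k$ and only finitely many terms are nonzero. Estimating $\eta_k(r_N+\dots+r_k)$ by induction on $k$, we get
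\[ \eta(r)\leq\sum_{k\geq N}\Bigl(2\max_{c\in C_k}\eta_k(c)+\sup_t|\eta_{k+1}(t)-\eta_k(t)|\Bigr). \]
By \eqref{sum}, the right side tends to $0$ as $N\to\infty$.
\end{proof}

Passing from a totally bounded invariant pseudometric to a group rotation is a classical step; see \cite{McM} and \cite{Ke}.

\begin{theorem}\label{exists}
If $1\notin S_n$, then $(X,T)$ has a nontrivial eigenvalue.
\end{theorem}
\begin{proof}
Take $\eta$ from Proposition~\ref{seminorm}. Each $R_N$, $N\geq n$, has bounded gaps, so finitely many of its translates cover $\Zz$. Hence $\Zz$ is totally bounded for $\eta$, and its Hausdorff completion is a compact abelian group. The image of $1$ in this group is nonzero. So some continuous character takes at $1$ a value $e^{2\pi i\theta}\neq1$. Continuity of the character at $0$ gives condition (b) of Lemma~\ref{eigen}.
\end{proof}

\section{Weakly Mixing Rank-One Subshifts}\label{weak}

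\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{eigen} gives (ii)$\Leftrightarrow$(iii) and (i)$\Rightarrow$(ii). Suppose (i) fails. By Lemma~\ref{group}, $1\notin S_n$ for all large $n$. We can choose such an $n$, together with $\delta$, so that the assumption of \S\ref{overlaps} holds. Then Theorem~\ref{exists} shows that (ii) fails.
\end{proof}

\begin{example}
Let $v_{n+1}=v_n1^{\lfloor h_n/2\rfloor}v_n$. The frequency $2^n/h_n$ of $0$ tends to $0$, so the only invariant probability measure is the point mass at $1^\Zz$. If $e_n\in\{0,1\}$ is the parity of $h_n$, then $2p_{n+1}-5p_n=e_n-e_{n+1}$. This equals $\pm1$ infinitely often, since otherwise some $p_n$ would be divisible by every power of $2$. So $\|p_n\theta\|\to0$ forces $\theta\in\Zz$. By Theorem~\ref{main} the subshift is weakly mixing.
\end{example}

We now show that the hypothesis of Theorem~\ref{main} is optimal.

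\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $v_1=0000$, $p_1=7$ and $r_1=2$. At each level $m\geq1$ all spacers will equal $p_m-h_m$. We maintain the conditions
\[ p_m\text{ is prime},\qquad h_m<p_m<2h_m,\qquad0<r_m<2(p_m-h_m). \]
They imply $r_m<p_m$. By Dirichlet's theorem there are arbitrarily large primes $p_{m+1}\equiv r_m\pmod{p_m}$. Put $\xi=4^{-m}$. If $p_{m+1}$ is large enough, we can choose $q_m\geq2$ so that $h_{m+1}=h_m+(q_m-1)p_m$ satisfies
\[ (1+\xi)p_{m+1}<2h_{m+1}<(1+2\xi)p_{m+1},\qquad\varphi(h_{m+1})\leq\xi p_{m+1}. \]
We can also choose a multiple $r_{m+1}$ of $p_m$ with
\[ (1-3\xi)p_{m+1}<r_{m+1}<(1-2\xi)p_{m+1}. \]
The conditions then persist, and $p_{m+1}-h_{m+1}\leq h_{m+1}-\varphi(h_{m+1})$. Moreover, $\prod_mr_m/p_m>0$. The spacers are unbounded, so the subshift is infinite.

We show first that $1\notin S_1$. Otherwise $1=\sum_{m\geq1}x_mp_m$ is a finite sum with $|x_m|\leq2(q_m-1)$. The tails $s_m=\sum_{k\geq m}x_kp_k$ satisfy $|s_m|\leq1+2(h_m-h_1)<2h_m$. We claim that
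\[ s_m\in\{0,\pm p_m\}+\{0,\pm r_m\}. \]
This is clear for large $m$. If it holds for $m+1$, then $s_m\equiv s_{m+1}$ is congruent to $0$ or $\pm r_m$ modulo $p_m$. Since $2p_m-r_m>2h_m$, it holds for $m$. For $m=1$ the claim says $1\in\{0,\pm7\}+\{0,\pm2\}$, which is false. So the subshift is not weakly mixing.

Now let $\theta$ be an eigenvalue, and let $e_m$ be the signed distance from $p_m\theta$ to the nearest integer. Since $C_m=\{jp_m:0\leq j<q_m\}$, Lemma~\ref{eigen} gives $q_me_m\to0$. For $m\geq2$ write $p_{m+1}=k_mp_m+l_mp_{m-1}$, where $l_m=r_m/p_{m-1}$. As $p_{m+1}\leq2q_mp_m$, we have $0\leq k_m\leq2q_m$ and $0<l_m\leq2q_{m-1}$. So the integer $e_{m+1}-k_me_m-l_me_{m-1}$ vanishes for large $m$. It follows that
\[ \beta_m=\frac{p_{m+1}}{p_m}e_m-e_{m+1}\quad\text{satisfies}\quad\beta_m=-\frac{r_m}{p_m}\beta_{m-1} \]
for large $m$. But $\beta_m\to0$ and $\prod_mr_m/p_m>0$, so $\beta_m=0$ for large $m$. Thus $e_m/p_m$ is eventually constant, and hence eventually $0$. Then $p_m\theta\in\Zz$ for two different primes $p_m$, and $\theta\in\Zz$.
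\end{proof}

The divisibility condition \eqref{D} remains the right one in the following situation, where no bound on the spacers is needed.

\begin{proposition}\label{div}
Suppose that for some $d\geq1$ and every $n$, two spacers of levels $\geq n$ differ by $d$. Then $(X,T)$ is weakly mixing iff \eqref{D} holds.
\end{proposition}
\begin{proof}
Condition \eqref{D} says that every $R_n$ generates $\Zz$, so it is necessary. Conversely, assume \eqref{D}. The hypothesis gives $d\in S_m$ for all $m$, and so $d\Zz\subseteq S_m$ by Lemma~\ref{group}. Fix $n$. The images of $R_{n,m}-R_{n,m}$ in $\Zz/d\Zz$ increase with $m$, so they stabilize at some $m$. The stable image is invariant under addition of $R_m$, and is therefore all of $\Zz/d\Zz$. Hence $S_n\supseteq R_{n,m}-R_{n,m}+d\Zz=\Zz$.
\end{proof}

The hypothesis holds if the spacers are bounded, because $X$ is infinite and so two different values occur infinitely often. It also holds if the spacer set has positive upper density.

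\section{Mixing Rank-One Subshifts}\label{mix}

\begin{proposition}\label{synd}
Suppose the spacer set $A$ is infinite and has bounded gaps. Then mixing, weak mixing and \eqref{D} are equivalent.
\end{proposition}
\begin{proof}
By Propositions~\ref{facts} and \ref{div}, it suffices to show that weak mixing implies mixing. Fix $n$. Every $R_m$ contains two consecutive integers. So if $R_{n,m}$ contains an interval, then some $R_{n,m'}$ contains a longer one. Hence some $R_{n,m}$ contains an interval $I$ longer than every gap of $A$. For all but finitely many $a\in A$ we have $h_m+a\in R_m$, and so $I+h_m+a\subseteq R_n$. These intervals cover all large integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{force}]
Suppose $A$ satisfies both conditions. For each prime $p$ and each $n$, two spacers of levels $\geq n$ are incongruent modulo $p$. So \eqref{D} holds and Proposition~\ref{synd} applies.

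Next suppose that all but finitely many elements of $A$ are congruent to $t$ modulo a prime $p$. At level $0$ use all the exceptional elements, and add further spacers from $A$ so that $h_1=1+\sum_i(1+a_{0,i})\equiv-t\pmod p$. If $p\nmid1+a$ for some $a\in A$, this is achieved by repeating $a$; otherwise it is automatic. Use the nonexceptional elements at the later levels, one per level. Then \eqref{D} fails for $n=1$, and the subshift is not mixing.

Finally, suppose $A=\{\alpha_0,\alpha_1,\dots\}$ has unbounded gaps. Given $v_m$, choose $l_m>2h_m+\alpha_m$ such that $[l_m-3h_m-\alpha_m,l_m]$ misses $A$. Choose $\beta_m\in A$ with $\beta_m>l_m$, and put
\[ v_{m+1}=v_m1^{\alpha_m}v_m1^{\beta_m}v_m. \]
Two zeros of $V$ at distance $l_m$ are not separated by $1^{\beta_m}$. So they lie in a word $v_m1^av_m1^{\alpha_m}v_m$ with $a\in A$. Their distance is then either less than $2h_m+\alpha_m$, or between $a$ and $a+3h_m+\alpha_m$. Both possibilities contradict the choice of $l_m$. Hence $l_m\notin R_0$ for all $m$, and the subshift is not mixing.
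\end{proof}

For instance, the complement of $\bigcup_k[2^k,2^k+k]$ has density $1$ and is the spacer set of a subshift that is not mixing.

\begin{proof}[Proof of Theorem~\ref{allow}]
Bounded spacers exclude mixing by \cite[Theorem 1.3]{GZ}. The gcd condition is necessary because every element of $R_0$ is a multiple of this gcd.

Conversely, let $A=\{\alpha_0,\alpha_1,\dots\}$ satisfy both conditions. Put $\alpha=\min A$ and $d=\gcd(A-\alpha)$. Fix a finite set $A_0\subseteq A$ containing $\alpha$ with $\gcd(A_0-\alpha)=d$. We will take $q_m\equiv1\pmod d$. Since $h_{m+1}+\alpha\equiv q_m(h_m+\alpha)\pmod d$, every $h_m+\alpha$ will then be coprime to $d$, as $1+\alpha$ is. Choose any $\sigma_0\in A$.

Suppose $v_m$ and $\sigma_m\in A$ are given. Begin the spacers of level $m$ with $\sigma_m,\alpha_m$. Continue with elements of $A_0$ until the positions $c_{m,0},\dots,c_{m,k}$ cover all residues modulo $h_m+\alpha$. This is possible because the steps $h_m+a$, $a\in A_0$, generate $\Zz/(h_m+\alpha)\Zz$. Put $L_m=c_{m,k}+h_m$, and choose $\sigma_{m+1}\in A$ with
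\[ \sigma_{m+1}\geq2L_m+\max(A_0\cup\{\alpha_{m+1}\}). \]
Finish level $m$ with enough spacers $\alpha$ to make $q_m\equiv1\pmod d$ and $h_{m+1}\geq\sigma_{m+1}+3L_m$. The spacer set of the resulting subshift is $A$. Also $h_m\leq L_m\leq h_{m+1}$ and $g_m\geq2L_m$.

If $c_{m,k}\leq x\leq g_m-c_{m,k}$, then $x+c_{m,j}\equiv c_{m,k}\pmod{h_m+\alpha}$ for some $j\leq k$. The number $x+c_{m,j}$ then belongs to the final arithmetic progression of $C_m$. Therefore
\begin{equation}\label{interval}
[L_m,h_{m+1}-L_m]\subseteq C_m-C_m.
\end{equation}

We claim that $[L_{m-1},L_m]\subseteq R_{m-1}$ for $m\geq1$. Write $L=L_{m-1}$ and let $x\in[L,L_m]$. By \eqref{interval} at level $m-1$, it suffices to find an element of $C_m-C_m$ whose distance from $x$ lies in $[L,h_m-L]$.

The gaps of $C_m$ are at most $h_m+\sigma_m\leq2(h_m-L)$. So the element $c_{m,j}$ nearest to $x$ works unless $|x-c_{m,j}|<L$. In that case $0<j<q_m-1$, because $L\leq x\leq g_m-L$. Then
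\[ c_{m,j+1}-c_{m,1}=c_{m,j}-(\sigma_m-a_{m,j+1}) \]
works, because $2L\leq\sigma_m-a_{m,j+1}\leq h_m-2L$. This proves the claim.

Since the sets $R_m$ decrease and $L_m\to\infty$, each $R_n$ contains $[L_n,\infty)$. By Proposition~\ref{facts}(4) the subshift is mixing.
\end{proof}

Thus there are mixing rank-one subshifts with arbitrarily sparse spacer sets: any infinite set containing $0$ occurs.

\begin{thebibliography}{99}
\bibitem{AK} S. Akiyama and V. Komornik, Discrete spectra and Pisot numbers, \emph{J. Number Theory} 133 (2013), 375--390.
\bibitem{AD} F. Arbul\'u and F. Durand, Dynamical properties of minimal Ferenczi subshifts, arXiv:2207.14097.
\bibitem{BS} V. Bergelson and D. Simmons, New examples of complete sets, with connections to a Diophantine theorem of Furstenberg, \emph{Acta Arith.} 177 (2017), 101--131.
\bibitem{DFM} F. Durand, A. Frank and A. Maass, Eigenvalues of minimal Cantor systems, \emph{J. Eur. Math. Soc.} 21 (2019), 727--775.
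\bibitem{Fe} D.-J. Feng, On the topology of polynomials with bounded integer coefficients, \emph{J. Eur. Math. Soc.} 18 (2016), 181--193.
\bibitem{Fi} S. Fischler, Palindromic prefixes and episturmian words, \emph{J. Combin. Theory Ser. A} 113 (2006), 1281--1304.
\bibitem{GH} S. Gao and A. Hill, Topological isomorphism for rank-1 systems, \emph{J. Anal. Math.} 128 (2016), 1--49.
\bibitem{GZ} S. Gao and C. Ziegler, Topological mixing properties of rank-one subshifts, \emph{Trans. London Math. Soc.} 6 (2019), 1--21. Numbering follows arXiv:1806.11005.
\bibitem{HY} W. Huang and X. Ye, Generic eigenvalues, generic factors and weak disjointness, \emph{Contemp. Math.} 567 (2012), 119--142.
\bibitem{Ke} G. Keller, Maximal equicontinuous generic factors and weak model sets, arXiv:1610.03998.
\bibitem{KR} H. B. Keynes and J. B. Robertson, Eigenvalue theorems in topological transformation groups, \emph{Trans. Amer. Math. Soc.} 139 (1969), 359--369.
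\bibitem{McM} D. McMahon, Relativized weak disjointness and relatively invariant measures, \emph{Trans. Amer. Math. Soc.} 236 (1978), 225--237.
\end{thebibliography}

\end{document}
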